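# STEADY-STATE ENTANGLEMENT BEYOND FRUSTRATION-FREENESS: A CHARACTERIZATION OF SCALABLE QUASI-LOCAL STABILIZATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which pure multipartite states can be the exact, globally attractive steady state of time-independent Markovian dynamics with bounded interaction order. Two conditions are necessary and sufficient. The target must be the unique ground state of a few-body Hamiltonian, which *may be frustrated*, and one of its few-body marginals must be singular. No ancillas are needed, and a single noise operator suffices. For every pure state, we determine the minimal interaction order up to essentially a factor of two. A second, deterministic construction converges in time polynomial in the system size, the inverse parent gap and the inverse overlap with a product state. When ancillas are allowed, it gives a complete characterization of the states stabilizable in polynomial time. As an application, we show that every Dicke state on $n\ge3$ qubits, including the W state, is stabilizable with two-body interactions.

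*Keywords:* Reservoir engineering, Lindblad dynamics, parent Hamiltonians, frustration.

## I. INTRODUCTION

Engineered dissipation can prepare an entangled state from any initial condition and then hold it in place. Since physical interactions involve only a few subsystems at a time, a basic problem is to identify the states for which this is possible under such a Quasi-Local (QL) constraint.

For purely dissipative control the answer is known. A pure state is Dissipatively Quasi-Locally Stabilizable (DQLS) exactly when it is the unique ground state of a *frustration-free* QL Hamiltonian [2–4]. Ticozzi and Viola [1] showed that adding a QL Hamiltonian yields a strictly larger class, the Quasi-Locally Stabilizable (QLS) states. They gave necessary conditions on that Hamiltonian and proved that random controls succeed, *provided that some choice of controls does*. They left open when such a choice exists, and how quickly it acts.

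Later general theory has mostly concerned the frustration-free setting [5,6], recently reviewed in [7]. In the classification of local passive steering in [8], the steadily steerable targets are again those with a frustration-free parent. Hamiltonian-assisted protocols are known for particular families, such as rainbow states [9] and W states [10]. General frustrated ground states have been addressed with other resources, namely noise operators built from Heisenberg-evolved observables, which are not strictly few-body [11], or stopping rules based on a measurement record [12]. To our knowledge, the states that few-body, time-independent generators stabilize exactly have not been characterized.

Our aims are (i) to give such a characterization in the scalable sense of [1], where the interaction order stays bounded as the system grows, and (ii) to determine when stabilization is also fast. We find that Hamiltonian assistance removes the need for frustration-freeness altogether.

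Section II fixes the setting and recalls earlier results. Section III proves the characterization. Section IV gives a deterministic construction with a convergence bound, and characterizes polynomial-time stabilization with ancillas. Section V treats GHZ, Dicke and W states, and Section VI concludes. The more technical proofs are in the Appendices.

## II. PRELIMINARIES AND BACKGROUND

### A. Few-body quantum dynamical semigroups

Let $\mathcal H=\bigotimes_{j=1}^n\mathcal H_j$, with $\dim\mathcal H_j=d_j\ge2$ and $\dim\mathcal H=d<\infty$. The state evolves according to

$$\dot\rho=\mathcal L[\rho]=-i[H,\rho]+\sum_\mu\Big(L_\mu\rho L_\mu^\dagger-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Big).$$

The target is $\rho_d=|\Psi\rangle\langle\Psi|$, and $\rho_R$ denotes its marginal on a set $R$ of subsystems. The target is Globally Asymptotically Stable (GAS) if $e^{\mathcal Lt}[\rho]\to\rho_d$ for every initial state $\rho$.

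**Definition 1.** An operator is *$k$-body* if it is a sum of terms that each act on at most $k$ subsystems. A generator has *order at most $k$* if $H$ is $k$-body and each $L_\mu$ acts on at most $k$ subsystems. The *stabilization order* $\kappa(\Psi)$ is the least order of a generator that makes $\rho_d$ GAS.

Thus $\kappa(\Psi)\le k$ means that $\Psi$ is QLS in the drift-less setting of [1], with all $k$-element sets as neighborhoods. Collective noise operators are not allowed.

### B. Standard form and stability criteria

A generator that makes $\rho_d$ GAS can be rewritten, without raising its order, in the *standard form* $H\Psi=0$, $L_\mu\Psi=0$ [1, Corollary 1]. We use this form throughout, and define

$$K=-iH-\tfrac12\sum_\mu L_\mu^\dagger L_\mu,\qquad f(\rho,t)=\langle\Psi|e^{\mathcal Lt}[\rho]|\Psi\rangle .$$

We write $f(v,t)$ when $\rho=|v\rangle\langle v|$. Since $K\Psi=K^\dagger\Psi=0$, both $K$ and $K^\dagger$ preserve $\Psi^\perp$. The following facts are standard (compare [1,3]).

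**Lemma 1.** *For a generator in standard form:*

(i) *$f(\rho,t)$ is nondecreasing in $t$.*

(ii) *If $f(v,T)\ge c$ for all unit $v\perp\Psi$, then $1-f(\rho,t)\le(1-c)^{\lfloor t/T\rfloor}$ for all $\rho$.*

(iii) *If no nonzero subspace of $\Psi^\perp$ is invariant under $K$ and all $L_\mu$, then $\rho_d$ is GAS.*

**Proof:** Part (i) follows from $\mathcal L^\dagger[\rho_d]=\sum_\mu L_\mu^\dagger\rho_dL_\mu\ge0$.

For (ii), the positive operator $e^{\mathcal L^\dagger T}[I-\rho_d]$ annihilates $\Psi$, so it is at most $(1-c)(I-\rho_d)$. Iterate and use (i).

For (iii), the Dyson expansion writes $f(v,1)$, for $v\perp\Psi$, as a sum of integrals of

$$|\langle\Psi|L_{\mu_m}e^{Kt_m}\cdots L_{\mu_1}e^{Kt_1}|v\rangle|^2$$

over $t_i\ge0$, $\sum_it_i\le1$. If $f(v,1)=0$, all Taylor coefficients of these amplitudes vanish, and the invariant subspace generated by $v$ lies in $\Psi^\perp$. Hence $f(v,1)>0$ on the unit sphere of $\Psi^\perp$. Compactness and (ii) complete the proof. $\square$

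### C. Prior results

The two benchmarks for our work are the following.

1. For fixed neighborhoods $\mathcal N_i$, the target is DQLS if and only if $\bigcap_i\mathrm{supp}(\rho_{\mathcal N_i}\otimes I)=\mathbb C\Psi$ [2].
2. If some QL generator makes $\rho_d$ GAS, then almost every QL generator that leaves $\rho_d$ invariant does so [1, Theorem 2].

Theorem 1 below replaces the existence hypothesis in the second result by conditions on the target alone.

## III. STABILIZATION WITH BOUNDED INTERACTION ORDER

### A. Necessary conditions

**Definition 2.** For a pure state $\Psi$, let:

- $r(\Psi)$ be the least size of a set $R$ for which $\rho_R$ is singular;
- $a(\Psi)$ be the least $k$ such that $\ker A=\mathbb C\Psi$ for some $k$-body operator $A$, not necessarily Hermitian;
- $h(\Psi)$ be the least $k$ such that $\Psi$ is the unique ground state of a $k$-body Hamiltonian, frustrated or not.

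Passing from $A$ to $A^\dagger A$ shows that $a\le h\le2a$.

**Proposition 1.** $\kappa(\Psi)\ge\max\{r(\Psi),a(\Psi)\}$.

**Proof:** Take a stabilizing generator of order $k$. Unitary dynamics is not attractive, so some noise operator $L_R\otimes I$ with $|R|\le k$ is nonzero. Since $L_R\rho_RL_R^\dagger=0$, the marginal $\rho_R$ is singular.

The operator $K$ is $k$-body. If $Kv=0$, then $\mathrm{Re}\langle v|Kv\rangle=0$ gives $L_\mu v=0$ for all $\mu$, and hence $Hv=0$. So $|v\rangle\langle v|$ is stationary, which forces $v\in\mathbb C\Psi$. $\square$

### B. Randomized construction with a single noise operator

Our main result is a converse to Proposition 1.

**Theorem 1.** *Let $\ker A=\mathbb C\Psi$, and let $L$ be any operator with $L\Psi=0$ and $L^\dagger\Psi\ne0$. For almost every one-body Hermitian operator $X$, the Hamiltonian*

$$H=A^\dagger XA$$

*and the single noise operator $L$ make $\rho_d$ GAS. Consequently, every pure state satisfies*

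$$\max\{r,a\}\ \le\ \kappa\ \le\ \max\{r,2a+1\}.\tag{1}$$

Sandwiching an operator between annihilators is a familiar way to embed an eigenstate [13]. The difficulty here is to exclude every other steady state. For qubits, $X$ has only $O(n)$ parameters, while $H$ has exponentially many eigenvectors, each of which must feel $L$. The key step is the next lemma, proved in Appendix A.

**Lemma 2.** *Let $w,x\in\mathcal H$ be nonzero and orthogonal. There is a one-body Hermitian $D$ whose compression $D_w$ to $w^\perp$ has simple spectrum and no eigenvector orthogonal to $x$.*

**Proof of Theorem 1:** Let $w$ span $\ker A^\dagger$. Then $A$ maps $\Psi^\perp$ bijectively onto $w^\perp$. The vector $u=L^\dagger\Psi$ is nonzero and orthogonal to $\Psi$, so $u=A^\dagger x$ for some nonzero $x\perp w$. Take $D$ from Lemma 2, and consider on $\Psi^\perp$ the family

$$H(s)=A^\dagger(D-s)A,\qquad s\in\mathbb R.$$

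By Rellich's theorem, an analytic one-parameter Hermitian family has analytic eigenvalues $\lambda_i(s)$ and analytic orthonormal eigenvectors $v_i(s)$ [14]. The derivative $\lambda_i'=-\|Av_i\|^2$ is negative and bounded away from zero, so each $\lambda_i$ has exactly one zero $s_i$.

At that zero, $(D-s_i)Av_i(s_i)\in\mathbb Cw$. Thus $Av_i(s_i)$ is an eigenvector of $D_w$ with eigenvalue $s_i$. By Lemma 2, the $s_i$ are distinct and

$$\langle u|v_i(s_i)\rangle=\langle x|Av_i(s_i)\rangle\ne0 .$$

Hence none of the analytic functions $\langle u|v_i\rangle$ and $\lambda_i-\lambda_j$, $i\ne j$, vanishes identically. Choose $s$ at which all are nonzero, and set $X_0=D-s$. By the Vandermonde determinant, the vectors $H(s)^iu$, $0\le i\le d-2$, form a basis of $\Psi^\perp$.

For general $X$, we have $K^\dagger=iA^\dagger XA-\frac12L^\dagger L$. The determinant

$$\det\big[u,\ K^\dagger u,\ \dots,\ (K^\dagger)^{d-2}u\big],$$

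computed in $\Psi^\perp$, is a polynomial in the coefficients of $X$. On the line $X=\gamma X_0$, its coefficient of $\gamma^{0+1+\dots+(d-2)}$ is nonzero by the preceding paragraph. The determinant is therefore nonzero for almost every $X$.

Fix such an $X$, and let $\mathcal S\subseteq\Psi^\perp$ be invariant under $K$ and $L$. Every $v\in\mathcal S$ satisfies $\langle u|K^iv\rangle=\langle\Psi|LK^iv\rangle=0$ for all $i$, so $v=0$. Lemma 1(iii) gives GAS.

Finally, choose $R$ of size $r$ with $\rho_R$ singular, and take $L=|\chi\rangle\langle\chi'|\otimes I$ with unit vectors $\chi\in\mathrm{supp}\,\rho_R$ and $\chi'\in\ker\rho_R$. If $A$ is $a$-body, then $H$ is $(2a+1)$-body. With Proposition 1, this proves (1). $\square$

**Corollary 1.** *A family of pure states is QLS with bounded interaction order if and only if both of the following hold:*

(i) *its members are unique ground states of Hamiltonians of bounded order;*

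(ii) *each member has a singular marginal on a bounded number of subsystems.*

*In that case one noise operator, acting on $r$ subsystems, suffices.*

Condition (ii) becomes automatic if one qubit in the state $|0\rangle$ is appended. Adding a large multiple of $|1\rangle\langle1|$ to $A$ shows that this does not increase $a$. Thus *every* nondegenerate eigenstate of a $k$-body Hamiltonian is stabilized exactly by a $(2k+1)$-body Hamiltonian and spontaneous emission of one extra qubit.

## IV. STABILIZATION IN POLYNOMIAL TIME

Theorem 1 gives no useful bound on the convergence rate. To obtain one, we use the kernel of a singular marginal as an error flag. The Hamiltonian raises the flag on states orthogonal to the target, and a raised flag triggers a new preparation attempt. The idea of restarting after a failed test appears in [12], and autonomous clock-driven resets appear in [16].

### A. Deterministic construction of the Hamiltonian

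Let $F$ be a $k$-body parent Hamiltonian with $0\le F\le I$, $F\Psi=0$, and $F\ge\Delta>0$ on $\Psi^\perp$. Let $\rho_R$ act on a space of dimension $d_R$ and have a kernel of dimension $q\ge1$.

Order an eigenbasis of $\rho_R$ by nondecreasing eigenvalue. Divide it into consecutive blocks of size $q$, the last possibly shorter, with projectors $P_0,\dots,P_\ell$. Set $Q=P_0$ and $P=I-Q$, so that $Q\Psi=0$. Let $V_i$ be a partial isometry on $R$ that maps block $i+1$ into block $i$:

$$V_i^\dagger V_i=P_{i+1},\qquad V_iV_i^\dagger\le P_i .$$

Define

$$\varepsilon=\frac{\Delta}{6\sqrt{d_R}},\qquad G=PFP,\qquad N=\sum_{i=1}^{\ell-1}\varepsilon^iV_i,$$

$$H_*=V_0G+GV_0^\dagger+G(N+N^\dagger)G.\tag{2}$$

Then $H_*\Psi=0$ and $\|H_*\|\le1+2\varepsilon\le4/3$, and $H_*$ is $(2k+|R|)$-body.

If $\operatorname{rank}\rho_R\le d_R/2$, then $\ell=1$, $N=0$, and $H_*$ is only $(k+|R|)$-body. This case resembles the usual coupling to a detector qubit [15]. The last term in (2) is needed when the kernel is too small for that coupling to detect every error.

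**Lemma 3.** *Set $\theta=\Delta$ if $\ell=1$, and $\theta=\Delta\varepsilon^\ell$ otherwise. For all $v\perp\Psi$ and $\lambda\in\mathbb R$,*

$$\theta\|v\|\le\|(H_*-\lambda)v\|+5\|Qv\| .$$

**Proof:** First let $Qv=0$ and $\|v\|=1$. Put $\delta=\|(H_*-\lambda)v\|$, $y=Gv$ and $z=G(N+N^\dagger)y$. Then $\Delta\le\|y\|\le1$, and

$$(H_*-\lambda)v=V_0y+(z-\lambda v)$$

is an orthogonal sum. Hence $\|P_1y\|\le\delta$ and $\|z-\lambda v\|\le\delta$. If $\ell=1$, this already gives $\delta\ge\Delta$.

Let $\ell\ge2$. Since $\|Ny\|^2=\sum_{i=1}^{\ell-1}\varepsilon^{2i}\|P_{i+1}y\|^2$, we have

$$\|N^\dagger y\|^2\le\sum_{i=1}^{\ell-1}\varepsilon^{2i}\|P_iy\|^2\le\varepsilon^2\big(\delta^2+\|Ny\|^2\big).$$

The component of $z$ orthogonal to $v$ has norm at most $\delta$, and $|\langle v|z\rangle|=|\langle y|(N+N^\dagger)y\rangle|\le2\|N^\dagger y\|$. Therefore

$$\|GNy\|\le\delta+3\|N^\dagger y\|\le\delta+3\varepsilon(\delta+\|Ny\|).\tag{3}$$

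On the other hand, $Ny\in\operatorname{ran}P$ and $P_\ell Ny=0$, whereas $\|P_\ell\Psi\|^2\ge1/d_R$. The component of $Ny$ orthogonal to $\Psi$ thus has norm at least $\|Ny\|/\sqrt{d_R}$, and so $\|GNy\|\ge6\varepsilon\|Ny\|$. Combining this with (3) gives $\|Ny\|\le\delta/(2\varepsilon)$. Hence

$$\Delta\le\|y\|\le\|P_1y\|+\varepsilon^{1-\ell}\|Ny\|\le\varepsilon^{-\ell}\delta .$$

Now let $v\perp\Psi$ be arbitrary. If $|\lambda|\ge7/3$, then $\|(H_*-\lambda)v\|\ge\|v\|$. Otherwise $\|H_*-\lambda\|\le11/3$. Applying the first part to $Pv\perp\Psi$ then gives

$$\theta\|v\|\le\|(H_*-\lambda)Pv\|+\|Qv\|\le\|(H_*-\lambda)v\|+\tfrac{14}3\|Qv\|.\qquad\square$$

### B. Dissipators and convergence bound

**Definition 3.** Noise operators $\{L_\mu\}$ form a *$(\Gamma,\tau,p)$-restart* if $\sum_\mu L_\mu^\dagger L_\mu=\Gamma Q$ and, when $H=0$, they give $f(\sigma,\tau)\ge p>0$ for every state $\sigma$ supported in $\operatorname{ran}Q$.

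**Theorem 2.** *Any $(\Gamma,\tau,p)$-restart, combined with $H=\frac{p}{6\tau}H_*$, makes $\rho_d$ GAS. For every initial state,*

$$1-f(\rho,t)\le\Big(1-\frac p3\Big)^{\lfloor t/T\rfloor},\qquad T=\frac{2100\,\Gamma\tau^2}{p^2\theta^2}.$$

The proof is in Appendix B. A restart can always be built without ancillas.

**Corollary 2.** *Suppose that some product state has fidelity $p_0>0$ with $\Psi$. A multiple of $H_*$ of norm at most one, together with unit-norm noise operators on at most $|R|+1$ subsystems, then makes $\rho_d$ GAS. The infidelity is at most $\zeta\le1/2$ after time*

$$O\!\left(\frac{n^4\log^2(2n)}{p_0^3\,\theta^2}\,\log\frac1\zeta\right).$$

*For bounded $d_R$, this is polynomial in $n$, $1/\Delta$ and $1/p_0$.*

**Proof:** Write the product state as $\phi=\phi_R\otimes\bigotimes_{j\notin R}\phi_j$. Replacing $\phi_R$ by the normalized vector $P\phi_R$ does not lower the fidelity, so assume $Q\phi_R=0$. Use the noise operators

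$$Q\otimes|\phi_j\rangle\langle b|\quad(j\notin R),\qquad|\phi_R\rangle\langle c| ,$$

where $b$ and $c$ run over orthonormal bases of $\mathcal H_j$ and $\ker\rho_R$. Then $\Gamma=n-|R|+1\le n$.

Starting in $\operatorname{ran}Q$, these operators describe $\Gamma$ independent Poisson clocks of unit rate. Clock $j$ resets subsystem $j$. The remaining clock resets $R$ and ends the evolution. All clocks ring by $\tau=\ln(2n)$ with probability at least $1/2$. Given this event, the clock for $R$ is the last to ring for the first time with probability $1/\Gamma$, by symmetry. The final state is then $\phi$. Apply Theorem 2 with $p=p_0/(2n)$. $\square$

### C. Characterization of efficient stabilization with ancillas

Following the scalability criteria of [10], call a family of $n$-qubit states $\Psi_n$ *efficiently stabilizable with ancillas* if, for some $m=\mathrm{poly}(n)$, the state $\Psi_n\otimes|0^m\rangle$ is GAS for a generator such that:

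- the order is bounded;
- there are polynomially many Hamiltonian terms and noise operators, each of bounded norm;
- every initial state reaches fidelity $1/2$ in polynomial time.

**Theorem 3.** *A family is efficiently stabilizable with ancillas if and only if both of the following hold:*

(i) *$\Psi_n$ is the unique ground state of a bounded-order Hamiltonian $0\le F\le I$ with gap at least $1/\mathrm{poly}(n)$;*

(ii) *a polynomial-size circuit, possibly discarding work qubits, prepares a state of fidelity at least $1/\mathrm{poly}(n)$ with $\Psi_n$.*

**Proof:** Suppose that fidelity $1/2$ is reached at time $T$. Passing to standard form keeps $\|K\|$ polynomially bounded. For a unit vector $v$ orthogonal to the padded target, the no-jump term contributes $\|e^{KT}v\|^2$ to the infidelity, so $\|e^{KT}v\|^2\le1/2$. As $e^{Kt}$ is a contraction,

$$T\|Kv\|\ge\|v-e^{KT}v\|\ge1-2^{-1/2}>1/4 .$$

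Thus $F=\langle0^m|K^\dagger K|0^m\rangle/\|K\|^2$ satisfies (i), with gap at least $(4T\|K\|)^{-2}$. Evolution under such a generator for polynomial time can be simulated to any constant trace-norm accuracy by a polynomial-size circuit [17]. This gives (ii).

Conversely, Appendix C turns the circuit into a restart of order five, with $R$ one ancillary qubit and with $\Gamma$, $\tau$ and $1/p$ polynomial. If there are $m$ ancillas in total, the padded target has the parent Hamiltonian

$$\tfrac12\Big(F+\frac1m\sum_{i=1}^m|1\rangle\langle1|_i\Big),$$

whose gap is at least $\frac12\min\{\Delta,1/m\}$. Theorem 2 applies with $\ell=1$. $\square$

## V. ILLUSTRATIVE EXAMPLES

### A. GHZ states

For $\Psi=(|0^n\rangle+|1^n\rangle)/\sqrt2$ we have $r=2$. If $A$ has order below $n/2$, then $A|0^n\rangle\perp A|1^n\rangle$, so $A\Psi=0$ forces both vectors to vanish. Hence $a\ge\lceil n/2\rceil$. The GHZ obstruction of [1] is therefore a failure of condition (i) in Corollary 1.

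### B. Dicke and W states

Let $\Psi$ be the uniform superposition of all $n$-bit strings of weight $m$, where $n\ge3$ and $0<m<n$. The W state is the case $m=1$. Write $\mathbf S=\frac12\sum_j\boldsymbol\sigma^{(j)}$ and $Z=S_z-(n/2-m)$, so that $Z\Psi=0$.

#### 1. Dicke states are not DQLS with bounded order

By bit-flip symmetry, assume $m\le n/2$. On any set of at most $n-m$ qubits, the support of the target marginal contains that of the Dicke state of weight $m-1$. By the criterion in Section II C, purely dissipative stabilization needs order greater than $n/2$.

#### 2. Dicke states are QLS with two-body interactions

Here the general bound (1) can be sharpened to the exact value.

**Proposition 2.** *Every such Dicke state has $\kappa=2$.*

**Proof:** Order one preserves product states, so $\kappa\ge2$. Let $\mathbf b=\frac12(\boldsymbol\sigma^{(1)}-\boldsymbol\sigma^{(2)})$, and take the two-body Hamiltonian

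$$H=Z+\{Z,b_x\}+\frac in[\mathbf S^2,b_y].$$

For a symmetric vector $\phi$, the vector $b_y\phi$ is antisymmetric in qubits 1 and 2 and symmetric in the others. It has total spin $n/2-1$, so $[\mathbf S^2,b_y]\phi=-nb_y\phi$. Since $[Z,b_x]=ib_y$,

$$H\phi=Z\phi+2b_xZ\phi.\tag{4}$$

In particular, $H\Psi=0$. The last term of (4) is orthogonal to the symmetric subspace. A symmetric eigenvector of $H$ is therefore a Dicke state, and it satisfies $b_x\phi=0$ unless it is the target. By symmetry, $b_x\phi=0$ implies $\sigma_x^{(i)}\sigma_x^{(j)}\phi=\phi$ for all pairs. This is impossible: for $n\ge3$ every string has two equal bits, and flipping them changes its weight. So $\Psi$ is the only symmetric eigenvector.

On each pair $(j,j+1)$, use the four noise operators $|cc'\rangle\langle s|$, where $c,c'\in\{0,1\}$ and $s$ is the singlet. Let $\mathcal S\subseteq\Psi^\perp$ be nonzero and invariant under these operators and $K$. It is then invariant under the singlet projectors $Q_j$, and hence under $H$ and all qubit permutations.

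If $Q_1\mathcal S=0$, then $\mathcal S$ is symmetric and contains an eigenvector of $H$, which we have excluded. Otherwise $\mathcal S\supseteq(\mathbb C^2)^{\otimes2}\otimes\chi$ for some $\chi\ne0$.

Suppose $\mathcal S\supseteq(\mathbb C^2)^{\otimes j}\otimes\chi$ with $\chi\neq0$ and $j<n$. The singlet has full Schmidt rank, so some state $\xi$ of qubit $j$ gives $\chi'=\langle s|(\xi\otimes\chi)\ne0$. The noise operators on $(j,j+1)$ then yield $\mathcal S\supseteq(\mathbb C^2)^{\otimes(j+1)}\otimes\chi'$. By induction $\mathcal S=\mathcal H$, a contradiction. Lemma 1(iii) applies. $\square$

For W states, two-body stabilizability was checked numerically for $n=3,4$ in [1], using different controls, and was expected there to hold for all $n$.

#### 3. Polynomial convergence

With $J=\frac n2(\frac n2+1)$, the two-body Hamiltonian

$$F=\tfrac12\big(Z^2/n^2+I-\mathbf S^2/J\big)$$

has unique ground state $\Psi$ and gap at least $1/(2n^2)$. A three-qubit marginal has rank at most four, so $\ell=1$. Spin-coherent states resolve the identity on the symmetric subspace, so one of them has fidelity $p_0\ge1/(n+1)$. Corollary 2 thus stabilizes every Dicke state in polynomial time, with order five and no ancillas.

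#### 4. Bounded order cannot be replaced by bounded range

The W state spans the kernel of the nearest-neighbor operator $\sum_jQ_j+iZ$. However, on a sufficiently long chain, every finite-range Hamiltonian with the W state as an eigenvector also has $|0^n\rangle$ as an eigenvector [18]. Every finite-range noise operator that annihilates the W state annihilates $|0^n\rangle$ too, so $|0^n\rangle$ is a second steady state. The long-range terms in $A^\dagger XA$ therefore cannot be avoided in general.

## VI. CONCLUSION AND OUTLOOK

A few-body parent Hamiltonian and one singular few-body marginal are exactly what scalable quasi-local stabilization requires. With an inverse-polynomial gap and product-state overlap, stabilization also takes polynomial time. When ancillas are available, an inverse-polynomial gap and a circuit achieving inverse-polynomial fidelity are necessary and sufficient for polynomial-time stabilization.

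Several questions remain. We do not know whether the factor of two in (1) is needed, and our results do not decide QLS for every prescribed neighborhood structure. We have not optimized the exponents in Corollary 2, and we have no ancilla-free version of the equivalence in Theorem 3. Extensions to uncontrolled drift and to mixed targets are also open.

## APPENDIX A: LINEAR-ALGEBRAIC RESULTS

We prove Lemma 2. For an orthonormal product basis $\{|z\rangle=|z_1\dots z_n\rangle\}$, write $w_z=\langle w|z\rangle$ and $x_z=\langle x|z\rangle$.

**Step 1: Choosing the basis.** We claim that, after relabeling the subsystems, some such basis satisfies

$$w_z\ne0\ \text{ for all }z,\qquad x_zw_{z'}\ne x_{z'}w_z\ \text{ whenever }z_n\ne z'_n.\tag{A1}$$

Consider the multilinear forms $W=\langle w|\xi_1\otimes\dots\otimes\xi_n\rangle$ and $Y=\langle x|\xi_1\otimes\dots\otimes\xi_n\rangle$. They are linearly independent, so $Y/W$ depends on some argument, which we label $\xi_n$. For generic $\xi_1,\dots,\xi_{n-1}$, the forms $Y$ and $W$ are then independent linear functionals of $\xi_n$.

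Product bases are parametrized by the connected real-analytic manifold $\prod_jU(d_j)$. Each of the finitely many conditions in (A1) asks that an analytic function be nonzero. It therefore suffices to satisfy each condition separately. For $w_z\ne0$ this is possible because product vectors span $\mathcal H$.

Fix $z,z'$ with $z_n\ne z'_n$. Let $\alpha,\beta$ be the functionals obtained by inserting the first $n-1$ factors of $|z\rangle$ into $Y,W$. Define $\alpha',\beta'$ likewise from $|z'\rangle$. For generic bases on those subsystems, $\alpha$ and $\beta$ are independent and $\beta'\ne0$. The bilinear form

$$\alpha(\xi)\beta'(\xi')-\beta(\xi)\alpha'(\xi')$$

is then nonzero. It cannot vanish on all orthogonal pairs, because their tensor products span $\mathcal H_n\otimes\mathcal H_n$. Indeed, these products include $e_k\otimes e_l$ and $(e_k+\omega e_l)\otimes(e_k-\omega e_l)$ for $k\ne l$ and $\omega=1,i$. Choosing $|z_n\rangle,|z'_n\rangle$ as a pair on which the form is nonzero proves the claim.

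**Step 2: Simple spectrum.** Let $D_0$ be one-body and diagonal in this basis, with distinct eigenvalues. Let $E$ project onto the first basis state of subsystem $n$, and set $D(g)=D_0+gE$ for $g\in\mathbb R$. Every eigenvalue of $D(g)$ has multiplicity at most two.

An eigenvector $y\perp w$ of $D(g)_w$, with eigenvalue $\nu$, obeys $(D(g)-\nu)y=cw$ for some scalar $c$. There are two cases.

- If $\nu$ is not an eigenvalue of $D(g)$, then $y\propto(D(g)-\nu)^{-1}w$.
- If it is, then $c=0$, since all $w_z\ne0$. Thus $y\in\ker(D(g)-\nu)\cap w^\perp$, which has dimension at most one.

So $D(g)_w$ has simple spectrum for every $g$. Its ordered eigenvalues $\nu_1<\dots<\nu_{d-1}$ therefore have eigenvectors $y_m(g)$ that are analytic on $\mathbb R$.

**Step 3: Nonzero overlaps.** Fix $1\le m<d$, and let $\delta_1\le\dots\le\delta_d$ be the eigenvalues of $D(g)$. If $\delta_m<\delta_{m+1}$ for all $g$, the set of basis states carrying the $m$ lowest levels would not depend on $g$. Put $b=\operatorname{rank}E$. As $g\to-\infty$, this set contains $\min\{m,b\}$ states from $\operatorname{ran}E$. As $g\to+\infty$, it contains $\max\{0,m-d+b\}$ of them, which is strictly fewer.

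Hence $\delta_m=\delta_{m+1}$ for some $g$, and the two degenerate basis states satisfy $z_n\ne z'_n$. Cauchy interlacing gives $\nu_m=\delta_m$ there, so

$$y_m(g)\propto w_{z'}|z\rangle-w_z|z'\rangle .$$

By (A1), $\langle x|y_m(g)\rangle\ne0$. None of the $d-1$ analytic functions $\langle x|y_m\rangle$ vanishes identically, so some $g$ makes all of them nonzero. $\square$

## APPENDIX B: PROOF OF THE CONVERGENCE BOUND

We prove Theorem 2. Set $\eta=p/(6\tau)$, so that $K=-i\eta H_*-\Gamma Q/2$. Since $\partial_tf\le\Gamma$, Definition 3 implies $p\le\Gamma\tau$, and hence $\eta\le\Gamma/6$.

**Step 1: Resolvent bound.** For a unit vector $v\perp\Psi$ and real $\omega$, put $\xi=\|(K-i\omega)v\|$. The real part of $\langle v|(K-i\omega)v\rangle$ gives $\|Qv\|^2\le2\xi/\Gamma$. Lemma 3, with $\lambda=-\omega/\eta$, yields

$$\eta\theta\le\xi+(\Gamma/2+5\eta)\|Qv\|\le\xi+2\sqrt{\Gamma\xi}.$$

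If $\xi\le\Gamma$, it follows that $\xi\ge\eta^2\theta^2/(9\Gamma)$. If $\xi>\Gamma$, the same bound is immediate. Thus, on $\Psi^\perp$,

$$\sup_{\omega\in\mathbb R}\|(K-i\omega)^{-1}\|\le M:=\frac{324\,\Gamma\tau^2}{p^2\theta^2}.$$

**Step 2: Time to the first jump.** We use the cutoff argument behind quantitative Gearhart–Prüss estimates [19]. Let $v_t=e^{Kt}v$ and $T_1=2\pi M$. Define $z(t)=\sin(\pi t/T_1)\,v_t$ on $[0,T_1]$, and $z(t)=0$ elsewhere. Plancherel's theorem gives

$$\|z\|_{L^2}\le M\|\dot z-Kz\|_{L^2}.$$

On $[0,T_1]$ we have $\dot z-Kz=(\pi/T_1)\cos(\pi t/T_1)\,v_t$. Since $\|v_t\|$ is nonincreasing, it follows that $\|v_{T_1}\|\le\pi M/T_1=1/2$. Consequently,

$$\int_0^{T_1}\Gamma\|Qv_t\|^2\,dt=1-\|v_{T_1}\|^2\ge\tfrac34 .$$

**Step 3: Fidelity after a jump.** For a state $\sigma$ supported in $\operatorname{ran}Q$, let $\mathcal J\sigma=\Gamma^{-1}\sum_\mu L_\mu\sigma L_\mu^\dagger$. Write $f_0$ for the fidelity when $H=0$. The dissipator maps $\sigma$ to $\Gamma(\mathcal J\sigma-\sigma)$, so Lemma 1(i) gives

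$$f_0(\mathcal J\sigma,\tau)=f_0(\sigma,\tau)+\Gamma^{-1}\partial_\tau f_0(\sigma,\tau)\ge p .$$

By Duhamel's formula, including $H$ changes the state at time $\tau$ by at most $2\|H\|\tau\le4p/9$ in trace norm. Hence $f(\mathcal J\sigma,\tau)\ge5p/9$.

**Step 4: Conclusion.** Let $\sigma_t$ be the normalized state proportional to $Q|v_t\rangle\langle v_t|Q$. Condition on the first jump, and use $L_\mu=L_\mu Q$ and Lemma 1(i):

$$f(v,T_1+\tau)\ge\int_0^{T_1}\Gamma\|Qv_t\|^2f(\mathcal J\sigma_t,\tau)\,dt\ge\frac{5p}{12}\ge\frac p3 .$$

Finally, $\tau\le\Gamma\tau^2/(p\theta)^2$ and $648\pi+1<2100$, so $T_1+\tau\le T$. Lemma 1(ii) gives the stated bound. $\square$

## APPENDIX C: A RESTART FROM A CIRCUIT

We use a one-way version of the dissipative clock of [4]. Let the circuit in Theorem 3 achieve fidelity $p_0$. Write it as channels $\mathcal E_1,\dots,\mathcal E_g$, each on at most two qubits. These first reset all data and work qubits, then apply the gates, and finally reset the work qubits. On any input, the result has fidelity at least $p_0$ with $\Psi_n\otimes|0\dots0\rangle$.

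Add clock qubits $c_1,\dots,c_g$ and a flag qubit $R$, with $Q=|1\rangle\langle1|_R$. The following operations act only while the flag is 1:

- *Step $i$*, at rate 1. Measure $c_i$. If the outcome is 1, apply $\mathcal E_i$, set $c_i=0$ and, if $i<g$, set $c_{i+1}=1$.
- *Start*, at rate $1/(2g)$. Set $c_1=1$.
- *Stop*, at rate $1/(2g)$. Set the flag to 0.

The noise operators are the corresponding Kraus operators, multiplied on the right by $Q$ and scaled by the square root of the rate. They act on at most five qubits and satisfy $\sum_\mu L_\mu^\dagger L_\mu=(g+1/g)Q$.

Divide $[0,8g]$ into four windows of length $2g$, and consider three independent events for the underlying Poisson clocks.

1. In each of windows 1 and 3, Steps $1,\dots,g$ occur as a subsequence. The expected waiting time for such a subsequence is $g$, so Markov's inequality gives probability at least $1/4$.
2. Start occurs exactly once, in window 2. This has probability $e^{-4}$.
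3. Stop first occurs in window 4. This has probability $e^{-3}(1-e^{-1})$.

Their joint probability exceeds $10^{-4}$. On this event, window 1 clears the clock: after the $i$th element of the subsequence, $c_1,\dots,c_i$ are zero and stay zero until Start. The single excitation injected in window 2 then triggers $\mathcal E_1,\dots,\mathcal E_g$ once each and in order. It has left the clock by the end of window 3, and window 4 lowers the flag.

These operators therefore form a $(g+1/g,\ 8g,\ 10^{-4}p_0)$-restart. $\square$
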